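# Fighting fish and ternary trees, one cell at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eu, Fu and Pan gave bijections between ternary trees and marked fighting fish, and between left ternary trees and fighting fish. We give a short, self-contained proof of their four main theorems, with all statistics and the reflection symmetry. We take the strips of a fish as the vertices of a tree. Gluing one cell then becomes a reversible local move on this tree, and each move creates exactly one new Dyck path in it.

## 1. The theorem and its background

We draw fish rotated by 45°. Descending strips become **rows**, read from left to right, and ascending strips become **columns**, read from bottom to top.

A **fighting fish** is built from one square cell, the *head*, by repeating two operations. A side is *free* if it is not glued to another side.

* **Single gluing.** Attach a new cell to a free top side or a free right side.
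* **Double gluing.** Suppose that $a$ is glued on top of $c$, that $b$ is glued to the right of $c$, and that the right side of $a$ and the top side of $b$ are free. Attach a new cell $d$ to both of these sides, forming a *block*

$$\begin{array}{|c|c|}\hline a&d\\ \hline c&b\\ \hline\end{array}$$

Only the resulting pattern of gluings matters. The order of construction is forgotten, and the fish need not embed in the plane.

A *strip* is a row or a column, that is, a maximal horizontal or vertical chain of glued cells. The *size* of a fish is its number of free top and right sides, minus one. Each strip ends in one such side, so a fish of size $n$ has $n+1$ strips. The *jaw* is the row containing the head. A *stem cell* is a cell whose top right corner is on the boundary, meaning that it is an endpoint of a free side. *Conjugation*, written $F\mapsto\bar F$, is the reflection that exchanges rows and columns.

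A *ternary tree* is either empty or a root with left, middle and right ternary subtrees. The *abscissa* of a node is the number of left steps minus the number of right steps on the path to it from the root. A *left ternary tree* is one with no negative abscissa.

**Theorem 1** (Eu–Fu–Pan [6, Theorems 1.1–1.4]). *Let $n\ge1$.*

1. *Fish of size $n$ with a marked stem cell are in bijection with quadruples of ternary trees having $n-1$ nodes in total. If $(F,t)$ corresponds to $(T_1,T_2,T_3,T_4)$, then $(\bar F,\bar t)$ corresponds to $(T_2,T_1,T_4,T_3)$.*
2. *Fish of size $n$ with a marked row are in bijection with ternary trees with $n$ nodes. If the tree has $\ell$ nodes of odd abscissa, then the fish has $\ell+1$ rows and $n-\ell$ columns.*
3. *There is an $(n+1)$-to-$2$ correspondence between fish of size $n$ and ternary trees with $n$ nodes. Hence there are $\frac{2}{(n+1)(2n+1)}\binom{3n}{n}$ fish of size $n$.*
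4. *When the marked row is the jaw, the bijection in (2) restricts to a bijection between fish of size $n$ and left ternary trees with $n$ nodes. The number of cells in the jaw equals the number of nodes of abscissa $0$.*

**Previous work.** Duchi, Guerrini, Rinaldi and Schaeffer introduced fighting fish and counted them with generating functions [2, 3]. Duchi and Henriet gave bijections from fish to synchronized Tamari intervals [4] and to nonseparable planar maps [5]. One can continue from maps to left ternary trees [1, 8], or from intervals to the blossoming trees of Fang, Fusy and Nadeau [7].

The only proof of the whole of Theorem 1 that I know is the one in [6]. It grows a tree of stem cells leaf by leaf, and one new leaf may require inserting an entire strip into the fish. One must show that these insertions produce fish and that their order does not matter. Part (4) needs further arguments with closed curves and nested path factorizations. Altogether the proof uses some twenty lemmas and propositions.

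**What is new.** The bijections below are those of [6], as is the idea of using stem cells. The contribution is the proof. We follow the gluings that define a fish and let the tree change by local moves. Three short lemmas then suffice, without strip insertions, closed curves, or any earlier result on fish, maps or intervals.

The trees we use are, in different language, the synchronized blossoming trees of [7]. Our description of cells by Dyck paths, Theorem 5(b), is an unrooted form of [6, Propositions 5.1 and 5.6]. Here it follows from the same lemma that drives the induction for bijectivity.

## 2. Gluings as moves on a tree

We need three observations about fish.

**(F1)** *A cell fails to be a stem cell exactly when it has played the role of $c$ in a double gluing.*

The centre of a block is not on the boundary. Conversely, suppose the top right corner of $c$ is not on the boundary. Then $c$ has a top neighbour $a$, which has a right neighbour $d$, and the bottom side of $d$ is glued. The left and bottom sides of a cell can be glued only when it is created. So $d$ came from a double gluing, necessarily at $c$.

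**(F2)** *The last cell of a strip is a stem cell. So is a cell directly below the last cell of a row, or directly to the left of the last cell of a column.*

In each case the top right corner is an endpoint of the free side that ends the strip.

**(F3)** *In a fish with at least two cells, a cell $d$ that is last in both its strips can be glued last.*

Every old cell involved in a gluing ends up with a glued top or right side. So $d$ is not the head, and no later gluing involves $d$. We may therefore postpone its creation to the end.

Define a **skeleton** to be a finite tree with at least one edge, together with a proper colouring of its vertices as *rows* and *columns* and a linear order on the edges at each vertex.

For a fish $F$, let $\operatorname{sk}(F)$ be the following graph. Its vertices are the strips of $F$. Each stem cell is an edge joining its row to its column. The edges at a vertex are ordered as they occur along the strip.

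There are two **moves** on skeletons. Each creates an edge $d$ that is last at both its ends.

* **Sprout.** Attach a new leaf to a vertex $Z$ by an edge $d$, placed last at $Z$.
* **Flip.** Take a path
$$A\overset{a}{\text{———}}C\overset{c}{\text{———}}R\overset{b}{\text{———}}B,$$
where $A,R$ are rows and $C,B$ are columns. Require that $a$ is last at $A$, that $b$ is last at $B$, and that $c$ comes immediately before $a$ at $C$ and immediately before $b$ at $R$. Delete $c$ and add an edge $d=AB$, placed last at both ends.

Both moves turn a skeleton into a skeleton.

**Lemma 2.** *For every fish $F$, the graph $\operatorname{sk}(F)$ is a skeleton. Each gluing on $F$ performs a move on $\operatorname{sk}(F)$, and each move on $\operatorname{sk}(F)$ comes from exactly one gluing.*

*Proof.* The one-cell fish gives a single edge. By induction on the number of cells, it suffices to prove the second assertion when $\operatorname{sk}(F)$ is a skeleton.

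A single gluing extends a strip $Z$ by a cell $d$ and creates a new strip consisting of $d$ alone. By (F1), this is the sprout at $Z$. Every strip has exactly one such extension.

Before a double gluing, $a$ is last in its row and $b$ is last in its column. By (F2), the cells $a,c,b$ are stem cells, so they form a path that admits a flip. By (F1), the gluing performs this flip.

Conversely, suppose that $a,c,b$ admit a flip. By (F2), the last cell of $A$ is a stem cell, so it is $a$. The cell directly below $a$ is then a stem cell, so it is $c$. Symmetrically, $b$ is the last cell of $B$ and lies directly to the right of $c$. Hence the double gluing is allowed. ∎

**Lemma 3.** *Every skeleton $S$ with at least two edges has an edge $d$ that is last at both ends. For each such $d$, there is exactly one skeleton $S'$ and one move $S'\to S$ creating $d$.*

*Proof.* There are more vertices than edges, so two vertices have the same last edge.

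If an end of $d$ is a leaf, the move must be a sprout. It is undone by deleting that leaf.

Otherwise the move must be a flip. Let $A$ and $B$ be the row and column ends of $d$. The edges $a$ and $b$ must be the predecessors of $d$ at $A$ and $B$, and their other ends must be $C$ and $R$. We must therefore delete $d$ and insert $c=CR$ immediately before $a$ at $C$ and immediately before $b$ at $R$. The result is a skeleton on which the flip is allowed and gives $S$. ∎

## 3. Each move creates one Dyck path

Let $X\ne Y$ be vertices of a skeleton. Assign **heights** to the edges of the path from $X$ to $Y$ as follows. The first edge has height $0$. At each inner vertex, the height rises by $1$ if we leave by a later edge than the one we entered by, and falls by $1$ otherwise. Let $h(X,Y)$ be the height of the final edge.

Call $\{X,Y\}$ a **Dyck pair** if $h(X,Y)=0$ and no height on the path is negative. Reversing the path subtracts $h(X,Y)$ from every height. Thus $h(Y,X)=-h(X,Y)$, and the Dyck condition is symmetric in $X$ and $Y$.

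**Lemma 4.** *A move preserves $h(X,Y)$ for all old vertices $X\neq Y$. It preserves all Dyck pairs and creates exactly one more, namely the two ends of the new edge $d$.*

*Proof.* A sprout changes no old path. A path starting at the new leaf either consists of $d$ alone or begins with heights $0,-1$. This proves the lemma for sprouts.

A flip affects only the paths through $c$. Let $P$ be such a path from $X$ to $Y$, oriented so that it visits $C$ before $R$, and let $k$ be the height of $c$. The new path $P'$ from $X$ to $Y$ passes through $d$. Compare the two paths up to $c$ and $d$ respectively.

* If $P$ uses $a$, then $(\ldots,a,c)$ becomes $(\ldots,d)$. Both $a$ and $d$ are later than all other edges at $A$. So $d$ takes the old height of $a$, which is $k+1$.
* If $P$ does not use $a$, then $(\ldots,c)$ becomes $(\ldots,a,d)$. Since $c$ and $a$ were consecutive at $C$, the edge $a$ takes the old height $k$ of $c$. Again $d$ has height $k+1$.

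So, measured from $X$, the edge $d$ is one higher than $c$ was. By symmetry the same holds when we measure from $Y$. It follows that $h(X,Y)$ is unchanged, and that all edges other than $a,b,c,d$ keep their heights. Those four edges, when present, have height $k$ or $k+1$.

The height $k$ occurs on $P$, at $c$. It also occurs on $P'$ at any edge next to $d$, because $d$ is last at both ends. Hence the minimum height is also unchanged, unless $P'$ consists of $d$ alone. In that case $\{X,Y\}=\{A,B\}$, and the height sequence changes from $(0,-1,0)$ to $(0)$. This is the one new Dyck pair. ∎

**Theorem 5.**

* **(a)** *The map $\operatorname{sk}$ is a bijection from fish of size $n$ to skeletons with $n$ edges, both up to isomorphism. Conjugation corresponds to exchanging the two colours.*
* **(b)** *Sending a cell to its row and column is a bijection from the cells of $F$ to the Dyck pairs of $\operatorname{sk}(F)$.*
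* **(c)** *A row $Q$ is the jaw if and only if $h(Q,Y)\ge0$ for all $Y\ne Q$.*

*Proof.* (a) A fish of size $n$ has $n+1$ strips, so its skeleton has $n$ edges. The statement about conjugation is immediate from the definition.

We show that each skeleton $S$ equals $\operatorname{sk}(F)$ for exactly one fish $F$ with strips named by the vertices of $S$. We use induction on the number of Dyck pairs. If $S$ is a single edge, only the one-cell fish qualifies, since the first gluing creates a third strip.

Otherwise, choose $d$ and $S'\to S$ as in Lemma 3. By Lemma 4, $S'$ has fewer Dyck pairs, so it comes from a unique fish $F'$. By Lemma 2, the move comes from a unique gluing on $F'$. This produces a fish $F$ with skeleton $S$.

Now take any fish with skeleton $S$. By (F2), its cell $d$ is last in both its strips. By (F3), it is obtained by gluing $d$ to a smaller fish. By Lemmas 2 and 3, this gluing performs the move $S'\to S$. So the smaller fish is $F'$, and the given fish is $F$.

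(b) This holds for the one-cell fish. Each gluing adds one cell $d$. By Lemma 4 it also adds one Dyck pair, consisting of the row and column of $d$.

(c) By Lemma 4, a value of $h$ never changes once both vertices exist.

Let $Q$ be the jaw. In the one-cell fish, the only value $h(Q,Y)$ is $0$. When a leaf $Y$ sprouts at $Z$, we have $h(Q,Y)=0$ if $Z=Q$, and $h(Q,Y)=h(Q,Z)+1$ otherwise. So all these values are nonnegative.

Any other row $Q$ is created by a sprout at some vertex $Z$. At that moment $h(Q,Y)=-1$ for every old neighbour $Y$ of $Z$, and there is at least one such neighbour. ∎

## 4. Proof of Theorem 1

It remains to write skeletons as ternary trees. We use a variant of the classical first-child, next-sibling encoding.

A **piece** is an uncoloured tree, possibly a single vertex, with a root vertex and a linear order on the edges at each vertex. Suppose we delete an edge $e$ at a vertex $V$. We can then *split* $V$ into two roots, one keeping the edges after $e$ and the other keeping the edges before $e$. We reverse the order at the second root, so that both lists are read away from $e$. This gives the *later piece* and the *earlier piece* at $V$.

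Encode a piece with root $Q$ as a ternary tree recursively. A single vertex gives the empty tree. Otherwise, let $e=QV$ be the first edge at $Q$. Delete $e$ and split $V$. The ternary tree has root node $e$, and its left, middle and right subtrees encode, respectively,

$$\text{the later piece at }V,\qquad \text{the piece remaining at }Q,\qquad \text{the earlier piece at }V.$$

Any three pieces can be reassembled in exactly one way. So this is a bijection from pieces with $n$ edges to ternary trees with $n$ nodes.

For $Y\ne Q$, let $e_Y$ be the final edge of the path from $Q$ to $Y$. These edges are exactly the nodes of the ternary tree, and

$$\text{the abscissa of } e_Y \text{ is } h(Q,Y). \tag{$*$}$$

This follows by induction. The edge $e$ has height $0$. Heights measured from a root do not depend on the order at that root, and reassembly shifts the heights in the three pieces by $+1$, $0$ and $-1$.

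**Part (1).** By Theorem 5(a), a fish with a marked stem cell is a skeleton with a marked edge $t$. Let $C$ and $R$ be its column and row ends. Delete $t$ and split both ends. Let $T_1,T_2$ encode the later pieces at $C,R$, and let $T_3,T_4$ encode the earlier pieces at $C,R$. Any four pieces reassemble uniquely, so this is a bijection. Exchanging the colours exchanges $T_1$ with $T_2$ and $T_3$ with $T_4$.

**Part (2).** A skeleton with a marked row $Q$ is just a piece with at least one edge, since the colour of the root determines all colours. Encode it as above. The height $h(Q,Y)$ is odd exactly when the path from $Q$ to $Y$ has an even number of edges, that is, when $Y$ is a row. By $(*)$, the nodes of odd abscissa correspond to the rows other than $Q$, and the nodes of even abscissa correspond to the columns.

**Part (3).** Mark any of the $n+1$ strips of a fish. If it is a row, apply (2). If it is a column, conjugate and then apply (2). This is a bijection onto two copies of the set of ternary trees with $n$ nodes. The formula follows from the classical count $\frac1{2n+1}\binom{3n}{n}$ of these trees.

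**Part (4).** By $(*)$ and Theorem 5(c), the tree of $(F,Q)$ is a left ternary tree exactly when $Q$ is the jaw. In that case no path from $Q$ has a negative height. So $e_Y$ has abscissa $0$ exactly when $\{Q,Y\}$ is a Dyck pair. By Theorem 5(b), these pairs correspond to the cells of $Q$. ∎

In terms of cells, the middle child of a stem cell is the next stem cell in the current strip and direction. Its left and right children are the nearest stem cells forwards and backwards in its other strip. This is the labelling rule of [6], so we have recovered the same direct bijections.

## 5. A by-product: the total area

The area of a fish is its number of cells. Its average was studied in [2] by generating-function methods. Theorem 5(b) gives the total area directly.

**Corollary 6.** *Let $G=1+xG^3$ be the generating function of ternary trees. Then*

$$\sum_F \operatorname{area}(F)\,x^{\operatorname{size}(F)}=\sum_{k\ge0}\frac1{k+1}\binom{2k}{k}x^{2k+1}G^{6k+4}=x+4x^2+19x^3+98x^4+\cdots.$$

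*Proof.* A fish with a marked cell is a skeleton with a marked Dyck pair. Orient the path between the pair from its row end. It has $2k+1$ edges for some $k$, and there are $\frac1{k+1}\binom{2k}{k}$ possible height sequences. The height sequence records exactly the relative order of the two path edges at each inner vertex.

The path edges cut the order at each of the $2k$ inner vertices into three intervals, and the order at each end into two. These $6k+4$ intervals carry arbitrary pieces, each counted by $G$. ∎
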